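\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\jJ}{\mathcal{J}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ha}{\widehat{a}}
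\newcommand{\hxi}{\widehat{\xi}}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Large scale behaviour of 3D phase coexistence models\\ with Lipschitz potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that weakly nonlinear phase coexistence models in three dimensions rescale to the dynamical $\Phi^p_3$ models, $p\in\{2,3,4\}$, when the potential is only locally Lipschitz, so that the reaction term need not be continuous anywhere. Previous results required a reaction term with more than three derivatives. An example shows that the Lipschitz condition is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

This article is concerned with the equation
\begin{equation}\label{e:micro}
\lL u=-\eps V_\theta'(u)+\hxi,\qquad \lL=\partial_t-\Delta,
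\end{equation}
on a large three dimensional torus. The noise $\hxi$ is the convolution of space-time white noise with a fixed $\rho\in\cC_c^\infty(\R^4)$ of integral $1$, and $V_\theta$ is a potential depending on a parameter. Let $P$ be the heat kernel and $\Psi_0=P*\hxi$ the stationary solution of the linear equation on the whole space. We write $\gG$ for its covariance and set
\[
C_0=\gG(0),\qquad \mu=\nN(0,C_0),\qquad \scal{V}(x)=\int V(x+y)\,\mu(dy).
\]

For polynomial potentials, Hairer and Xu \cite{HX18} determined the large scale behaviour of \eqref{e:micro} near a pitchfork bifurcation of $\scal{V_\theta}$, building on \cite{Hai14,HQ18}. One sees the dynamical $\Phi^4_3$ model if a certain constant $A$ vanishes, and $\Phi^3_3$ or an Ornstein--Uhlenbeck process otherwise. Furlan and Gubinelli \cite{FG19} obtained the $\Phi^4_3$ limit for $V'\in\cC^9$. Kong and Zhao \cite{KZ}, refining the methods of \cite{HX19,Xu18}, obtained it for odd $V'\in\cC^{3,\beta}$ with $\beta>0$, which is to our knowledge the weakest assumption so far. Extensions in other directions, all for polynomial or smooth potentials, concern non-Gaussian noise \cite{SX18,Duc}, general smoothing mechanisms \cite{EX22}, the whole space \cite{ZZ23} and long-range correlations \cite{GT26}.

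Three derivatives is the limit of the existing approach, which starts from a third order Taylor expansion of $V'$ around the linear solution. It is pointed out in \cite{KZ} that going further should require new ideas. On the other hand, $\scal V$ is smooth however rough $V$ is, so the statement of the result asks for no regularity. For the KPZ equation, Lipschitz nonlinearities can be reached by energy solutions \cite{GP16,Yan23}, but that theory is not available for $\Phi^4_3$.

We show that $V'$ needs no regularity beyond being measurable and locally bounded, and that local boundedness cannot be dropped.

\subsection{Weakly nonlinear regime}

Fix an even continuous function $\Lambda\ge 1+|x|^3$, increasing on $\R_+$, with $\log\Lambda(x)=o(x^2)$. For a measurable function $F$ with $|F|\le\Lambda$, consider
\begin{equation}\label{e:F}
\lL u=-\eps F(u)+\hxi .
\end{equation}

\begin{defn}\label{d:sol}
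A solution to \eqref{e:F} is a continuous function $u$ with $\lL u=-\eps f+\hxi$ in the sense of distributions, where $|f|\le\Lambda(u)$ and $f=F(u)$ almost everywhere on $\{\nabla u\neq0\}$. It is maximal if it is global or becomes unbounded at the end of its lifetime.
\end{defn}

This includes all mild solutions, and allows $u$ to stick at a discontinuity of $F$. Maximal solutions always exist (Lemma~\ref{l:exist}). We do not need them to be unique or adapted: our results hold for all of them simultaneously.

To observe \eqref{e:micro} at scale $\alpha$, put $\delta=\eps^\alpha$, pose the equation on $\delta^{-1}\T^3$, and set
\[
u_\delta(t,x)=\delta^{-1/2}\big(u(t/\delta^2,x/\delta)-h_\eps\big).
\]
The noises are coupled so that $u_\delta$ is driven by the mollification $\xi_\delta$ of one white noise $\xi$ on $\R\times\T^3$. Throughout, $\kappa>0$ is a small numerical constant and $\eta\in[-\frac{1+\kappa}2,-\frac12)$. The initial data are deterministic and continuous, with
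\begin{equation}\label{e:data}
u_\delta(0)\to\phi_0\ \text{ in }\cC^\eta(\T^3),\qquad \Lambda\big(2\delta^{1/2}\|u_\delta(0)\|_{L^\infty}\big)\le\delta^{-\kappa/2}.
\end{equation}
If $\Lambda$ grows polynomially and $\eta$ is close to $-\frac12$, the second condition follows from the bound $\|u_\delta(0)\|_{L^\infty}\lesssim\delta^\eta$ assumed in \cite{HX18,KZ}.

We say that $u_\delta$ \emph{converges to} $\Phi$ if the following holds for all $T,T'>0$, with
\begin{equation}\label{e:tau}
\tau=T\wedge\inf\{t:\|\Phi(t)\|_{\cC^\eta}\ge T'\}.
\end{equation}
With probability tending to one, every maximal solution exists on $[0,\tau]$, and the supremum of $\|u_\delta(t)-\Phi(t)\|_{\cC^\eta}$ over $t\le\tau$ and over all these solutions tends to $0$ in (outer) probability. When $\Phi$ is global, as $\Phi^4_3$ is \cite{MW17}, one can take $\tau=T$.

Expand $F=\sum_n\ha_nH_n(\cdot\,;C_0)$ in the monic Hermite polynomials of variance $C_0$, so that $\ha_n=\scal F^{(n)}(0)/n!$. With $C_n=\int P\gG^n$, define
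\begin{equation}\label{e:A}
A(F)=\sum_{n\ge3}(n+1)!\,\ha_n\ha_{n+1}C_n,\qquad
\dot A(F)=\sum_{n\ge3}\big((n+1)^2n!\,\ha_{n+1}^2+(n+2)!\,\ha_n\ha_{n+2}\big)C_n .
\end{equation}
For polynomials these constants appear in \cite{HX18}. We will see that both series converge absolutely for every $F\in L^2(\mu)$.

We assume that $|V_\theta'(x+h)|\le\Lambda(x)$ for $|\theta|,|h|\le1$, and that $\theta\mapsto V_\theta'/\Lambda$ is a $\cC^2$ map into $L^\infty(\R)$. Writing $\ha_j$ and $\ha_j'$ for the coefficients of $V_\theta'$ and their $\theta$-derivatives at $\theta=0$, a pitchfork bifurcation means that
\begin{equation}\label{e:pitch}
\ha_0=\ha_0'=\ha_1=\ha_2=0,\qquad \ha_1'<0,\qquad \ha_3>0 .
\end{equation}
The limiting processes, and the constant $\ell_\eps=c_2|\log\eps|+O(1)$ used to renormalise them, are recalled in Section~\ref{s:general}.

\begin{thm}\label{t:main}
Let $V_\theta$ be locally Lipschitz potentials as above, satisfying \eqref{e:pitch}. Assume \eqref{e:data} and set $A=A(V_0')$, $\dot A=\dot A(V_0')$.
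\begin{enumerate}
\item Let $A=0$, $\alpha=1$, $h_\eps=0$ and $\theta=\eps(18\ha_3^2\ell_\eps+\dot A+\lambda)/\ha_1'$. Then $u_\eps$ converges to the member of the $\Phi^4_3(\ha_3)$ family indexed by $\lambda$.
\item Let $A\ne0$ and $\theta=c\eps^\beta$ with $c,\beta>0$. Put $\beta'=\beta\wedge\frac23$ and
\[
p(r)=\ha_3r^3+c\,\ha_1'r\,\1_{\beta\le2/3}-A\,\1_{\beta\ge2/3}.
\]
For each simple real root $r$ of $p$ there is $h_\eps=(r+o(1))\eps^{\beta'/2}$ such that, at scale $\alpha=\frac{1+\beta'}2$, $u_\delta$ converges to the solution of $\lL\Phi=-p'(r)\Phi+\xi$.

A double root $r$ occurs exactly when $\beta=\frac23$ and $c=3|\ha_1'|^{-1}(\ha_3A^2/4)^{1/3}$. In that case, for $h_\eps=r\eps^{1/3}$ and $\alpha=\frac89$, $u_\delta$ converges to the $\Phi^3_3$ model $\lL\Phi=-3\ha_3r\,{:}\Phi^2{:}+\xi$.
\end{enumerate}
\end{thm}

Thus the whole bifurcation picture of \cite[Thm~1.4]{HX18} persists. An example for the first case is the double parabola,
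\[
V_\theta'(u)=(c_0-\theta)u-\operatorname{sign}(u),\qquad c_0=\sqrt{2/(\pi C_0)},
\]
for which $\ha_3=c_0/(6C_0)$. Theorem~\ref{t:main} is deduced from Theorem~\ref{t:general}, a quantitative statement for general $\eps$-dependent nonlinearities. Its regularity assumption is sharp.

\begin{prop}\label{p:sharp}
There are even potentials $V_\theta$ satisfying \eqref{e:pitch}, smooth away from $0$ and polynomial outside a compact set, such that \eqref{e:micro} with $u(0)\equiv-\eps$ has a global classical solution which does not converge to $\Phi^4_3$ for any choice of $\theta(\eps)$. The derivative $V_\theta'$ can be taken to diverge arbitrarily slowly at $0$. In particular, one can have $V_\theta\in W^{1,q}_{\rm loc}$ for all $q<\infty$.
\end{prop}

\subsection{Weak noise regime}

The second regime studied in \cite{HX18}, there for $\cC^8$ potentials, has a reaction term of order one and a small noise. In the symmetric case, it is enough to know the leading behaviour of $V'$ at one point.

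\begin{thm}\label{t:noise}
Let $V$ be even and locally Lipschitz, with $V'$ of polynomial growth and $V'(u)=a_3u^3+o(|u|^3)$ as $u\to0$, where $a_3>0$. Let $u$ solve $\lL u=-V'(u)+\theta u+\eps^{1/2}\hxi$, and suppose that $u_\eps=\eps^{-1}u(t/\eps^2,x/\eps)$ satisfies \eqref{e:data} with $\delta=\eps$ and a large enough $\Lambda$ of polynomial growth. For each $\lambda$ there is $\theta=(3a_3C_0+o(1))\eps$ such that $u_\eps$ converges to the member of the $\Phi^4_3(a_3)$ family indexed by $\lambda$.
\end{thm}

\subsection{Some remarks and structure of the article}

We do not lift \eqref{e:F} to a regularity structure. We compare it directly with a cubic equation, whose known convergence is the only input from the theory of singular SPDEs. There are three ingredients.
\begin{enumerate}
\item In a box of size $L$, the solution is the sum of the linear solution, a background $b$ which is smooth at scale $L$, and a small remainder. Backgrounds have little entropy, so $b$ can be treated as deterministic. Integrating out the scales below $L$ is in the spirit of \cite{Kup16,Duc}.
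\item The missing derivatives of $F$ come from oscillation. Near a nondegenerate critical point of $U$ in four space-time dimensions, local averages of $e^{i\nu U}$ have size $\nu^{-2}$. Consequently the heat kernel applied to $F(U+a)$ has almost two derivatives in $a$, in an $L^1$ sense. We exploit this through an analogue of the Zvonkin or It\^o--Tanaka transformation \cite{Zvo74,FGP10}; see also \cite{CG16} for regularisation by averaging.
\item A weak feedback term, as used in data assimilation \cite{AOT14}, makes a solution of the cubic equation follow $u$. The feedback turns out to be uniformly small, and the maximum principle concludes.
\end{enumerate}
Decomposing $F$ in frequency goes back in this context to \cite{HX19}, and the use of partial chaos expansions to \cite{FG19}. We treat only Gaussian noise on the torus, and we have not optimised the range of $\eta$.

Section~\ref{s:setup} constructs the local expansion of the reaction term and states the bounds on its stochastic ingredients. Section~\ref{s:path} shows by a deterministic argument that every solution obeys this expansion. The stochastic bounds are proved in Section~\ref{s:stoch}, and the results above in Section~\ref{s:limits}.

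\section{Construction of the local expansion}\label{s:setup}

We work in microscopic variables, on $\R\times\eps^{-1}\T^3$, with $\eps$ small and a fixed macroscopic time horizon $T$. We write $X\prec Y$ if $|X|\le C\eps^{-C'\kappa}Y$, where \emph{$C'$ is a numerical constant, independent of $\kappa$}. The constant $C$, and those implicit in $\lesssim$, may depend on $\kappa$. Logarithms of $\eps$ are thus $\prec1$. Given $\kappa$, we fix an integer $J\ge3$ with $2^{-J}\le\kappa$, and a large integer $N$ specified in Section~\ref{s:stoch}. All scales $r,s,L$ and frequencies $\nu$ are powers of two.

\subsection{Solutions and local norms}

\begin{lem}\label{l:exist}
For every continuous initial condition, \eqref{e:F} has a maximal solution.
\end{lem}
\begin{proof}
Let $V$ be a primitive of $F$, and solve the equation for mollifications $V_n$ of $V$. The solutions $u_n$ are uniformly bounded on a time interval determined by the supremum norms of the data and the noise. By parabolic regularity, along a subsequence $u_n\to u$ uniformly, $\nabla u_n\to\nabla u$ locally uniformly for $t>0$, and $V_n'(u_n)\to f$ weakly-$*$, with $|f|\le\Lambda(u)$. Passing to the limit in $V_n'(u_n)\nabla u_n=\nabla V_n(u_n)$ gives $f\nabla u=\nabla V(u)=F(u)\nabla u$. The construction can be repeated as long as $u$ stays bounded.
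\end{proof}

For $z=(t,x)$, let $|z|=|t|^{1/2}\vee|x|$, and let $\|z\|$ be the Euclidean norm. Balls $B(z,s)$ and degrees $|k|$ of multi-indices are parabolic. Let $\bB_z^s$ be the set of smooth $\phi$ supported in $B(z,s)$ with $|D^k\phi|\le s^{-5-|k|}$ for $|k|\le N$. Given a scale $L$, a set $D$ of diameter $\lesssim L$, and $s\lesssim L$, put
\[
[g]_s^D(z)=\sup\{|\scal{g,\phi}|:\phi\in\bB_z^s,\ \supp\phi\subset D\},\qquad
\|g\|_p=\Big(L^{-5}\int|g|^p\Big)^{1/p},
\]
and $\|g\|_{s,p;D}=\|[g]_s^D\|_p$. We write $[g]_s$ when there is no constraint on the support, and drop $D$ from the norms when it is clear. Up to constants, these norms increase with $p$.

Fix a kernel $K$ which is supported in $B(0,1)\cap\{t\ge0\}$, is smooth away from $0$, equals $P$ on $B(0,\frac14)$, and has integral zero. Set
\[
K_s(t,x)=s^{-3}K(t/s^2,x/s),\qquad k_s=K_s-K_{s/2},\qquad \psi_s=\delta_0-\lL K_s .
\]
Then $K_L=\sum_{s\le L}k_s$, and both $s^{-2}k_s$ and $\psi_s$ belong to $C\bB_0^s$. Let $\Av_r$ denote the average over balls of radius $r$.

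\begin{lem}\label{l:prod}
For $s\le r$ we have $[g]_r^D\lesssim\Av_{2r}[g]_s^D$. In particular, $\|g\|_{r,p}\lesssim\|g\|_{s,p}$ and $\|g\|_{L,\infty}\lesssim\|g\|_{L,1}$. Moreover, let $|D^k\Theta|\le s^{-|k|}$ on $D$ for $|k|\le N$, let $D'\supset D-\supp k_s$, and let $\frac1p=\frac1{p_1}+\frac1{p_2}$. Then, for all $r,s\le L$,
\begin{equation}\label{e:prod}
\|\Theta\,g\,(k_s*\tilde g)\|_{r,p;D}\lesssim s^2\,\|g\|_{r\wedge s,p_1;D}\,\|\tilde g\|_{s,p_2;D'} .
\end{equation}
\end{lem}
\begin{proof}
For the first claim, write $\phi=\int\phi\,\chi(\cdot-y)\,dy$ with $\chi\in C\bB_0^s$ of integral $1$. If $\phi\in\bB^r_z$, the integrand lies in $Cr^{-5}\bB_y^s$ and vanishes unless $y\in B(z,2r)$. It then suffices to prove \eqref{e:prod} for $r\le s$. If $\phi\in\bB_y^r$ is supported in $D$, then $\phi\,\Theta\,(k_s*\tilde g)\in Cs^2[\tilde g]_{2s}^{D'}(y)\,\bB_y^r$. Now use H\"older's inequality and the first claim.
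\end{proof}

\subsection{Decomposition of the nonlinearity}

Until Section~\ref{s:limits}, $F$ is a function, possibly depending on $\eps$, with $|F|\lesssim\Lambda$. We write $\ha_j$, $A$, $\dot A$ for its coefficients and assume that
\begin{equation}\label{e:crit}
|\ha_0-\eps A|\lesssim\eps^{3/2}|\log\eps|,\qquad |\ha_1|\lesssim\eps|\log\eps|,\qquad|\ha_2|\lesssim\eps^{1/2}.
\end{equation}
Define the cubic polynomials
\[
Q=\sum_{j\le3}\ha_jH_j(\cdot\,;C_0),\qquad \tilde Q(x)=Q(x)-\eps(A+\dot Ax).
\]
Let $C_*$ be a large constant depending only on $\rho$. We are given a level $\fr\ge C_*|\log\eps|^{1/2}$ with $\Lambda(\fr)\le\eps^{-\kappa/2}$, and we set $F^\circ=F\1_{[-\fr,\fr]}$. Then
\begin{equation}\label{e:trunc}
|F^\circ|\le\eps^{-\kappa},\qquad\|F-F^\circ\|_{L^2(\mu)}\le\eps^{100}.
\end{equation}

Fix a scale $L\in[\eps^{-10\kappa},\eps^{-9/10}]$. Let $S_\nu$ be the smooth Littlewood--Paley projection on $\R$ to frequencies $\lesssim\nu$. We set
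\begin{gather*}
\nu_0\simeq\eps^{-\kappa},\qquad\nu_1\simeq L^{5/8},\qquad\nu_2=L^2,\qquad \omega_L=L^{-5/8}+\eps L^{1/2},\\
F_i=S_{\nu_i}F^\circ,\qquad G_\nu=(S_\nu-S_{\nu/2})F^\circ .
\end{gather*}
Note that $F^\circ-F_i$ has a primitive which is uniformly $\prec\nu_i^{-1}$.

\subsection{The expansion and its stochastic ingredients}

Let $\Psi$ be the stationary solution of $(\lL+\eps^2)\Psi=\hxi$ on the torus. The set $\vV_L$ of \emph{backgrounds} consists of the smooth functions $b$ with
\[
|D^kb|\le\eps^{-2\kappa}L^{-1/2-|k|},\qquad|k|\le N .
\]
In particular $|b|\le1$. For $b\in\vV_L$ we write $U=\Psi+b$ and define
\[
\fF(b)=F_1(U)-\eps F_1'(U)\,K_L*F_1(U),\qquad
\qQ(b)=\tilde Q(U)-\eps\tilde Q'(U)\,K_L*\tilde Q(U).
\]
The polynomial $\tilde Q$ itself satisfies \eqref{e:crit}, with $A(\tilde Q)=\dot A(\tilde Q)=0$. Hence \emph{$\qQ$ is unchanged if $F$ is replaced by $\tilde Q$}.

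Two further functions control the high frequencies. With $L_\nu=L$ for $\nu\le L$ and $L_\nu=1$ for $\nu>L$, let
\[
M=\sum_{\nu_0<\nu\le\nu_2}\ \sum_{s\le L_\nu}\ \sum_{i=0}^2s^2\nu^{2-i}\sup_{|a|\le1}\,[G_\nu^{(i)}(U+a)]_s,\qquad
W=\frac1{|\nabla U|^2+L^{-2}} .
\]

\begin{prop}\label{p:stoch}
With probability tending to one, the following holds simultaneously for all $L$ as above, all $s\le L$, all $z_0=(t_0,x_0)$ with $0\le t_0\le T\eps^{-2}$, and all $b\in\vV_L$. On $D=B(z_0,2JL)$ we have $D^kU\prec1$ for $|k|\le N$, and
\begin{gather}
\|F_1(U)-\ha_0\|_{s,\infty}\prec1\wedge s^{-3/2},\qquad\|F_1'(U)\|_{s,2}\prec\nu_1\wedge s^{-1},\label{e:S1}\\
\|F_0''(U)\|_{s,\infty}+\|\Psi\|_{s,\infty}\prec s^{-1/2},\label{e:S1b}\\
\|\ha_0-\eps F_1'(U)\,K_L*F_1(U)\|_{s,2}\prec\eps L^{1/2}s^{-1},\label{e:S2}\\
\|\fF(b)-\qQ(b)\|_{L,\infty}\prec\omega_L^2L^{-1/2},\qquad\|\qQ(b)\|_{L,\infty}\prec L^{-3/2},\label{e:S3}\\
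\|M\1_D\|_1+\|W\1_D\|_1\prec1.\label{e:S4}
\end{gather}
\end{prop}

\section{The pathwise estimate}\label{s:path}

In this section we work on the event of Proposition~\ref{p:stoch}. For given $z_0$ and $L$, let
\[
D_j=[t_0-jL^2,t_0]\times\{|x-x_0|\le jL\},
\]
so that $D_j-\supp k_s\subset D_{j+1}$ for $s\le L$.

\begin{prop}\label{p:path}
Let $u$ be continuous on $D_J$ and satisfy there $\lL u=-\eps f+\hxi+e$, with $f=F^\circ(u)$ a.e.\ on $\{\nabla u\ne0\}$ and
\[
|f|\le\eps^{-\kappa},\qquad|e|\le\eps^{5/2},\qquad|u-\Psi|\le2\eps^{-\kappa}L^{-1/2}.
\]
Let $b=\psi_L*(\1_{D_J}(u-\Psi))$, which belongs to $\frac12\vV_L$. Then:
\begin{enumerate}
\item[(i)] $\|f\|_{L,\infty;D_1}\prec L^{-3/2}$;
\item[(ii)] if also $\|f\|_{s,\infty;D_J}\prec s^{-3/2}$ for all $s\le L$, then $\|f-\qQ(b)\|_{L,\infty;D_1}\prec\omega_L^2L^{-1/2}$.
\end{enumerate}
\end{prop}

The rest of the section proves this proposition.

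\subsection{Splitting the error}

Let $v=u-\Psi$ and $\zeta=-\eps\Psi-e/\eps$. Then $\lL v=-\eps(f+\zeta)$, $|\zeta|\le1$, and $\|\zeta\|_{s,\infty}\prec\eps s^{-1/2}$. Put $\omega=2L^{-1/2}$ in case (i) and $\omega=\omega_L$ in case (ii). In both cases $\omega_L\le\omega\le2L^{-1/2}$ and
\begin{equation}\label{e:apriori}
\eps s^2\|f+\zeta\|_{s,\infty;D_J}\prec\omega,\qquad s\le L .
\end{equation}
In case (i) this follows by moving $\lL$ onto the test function, and in case (ii) it follows from the extra hypothesis. By \eqref{e:S3}, both claims reduce to
\begin{equation}\label{e:goal}
\|f-\fF(b)\|_{L,\infty;D_1}\prec\omega^2L^{-1/2}.
\end{equation}

Let $w=v-b=u-U$, so that $|w|\le1$. On $D_{J-1}$ we have
\[
w=-\eps K_L*(f+\zeta)=\sum_{s\le L}w_s,\qquad w_s=-\eps k_s*(f+\zeta),\qquad D^kw_s\prec s^{-|k|}(\omega\wedge\eps s^2).
\]
Summing over $s$ gives
\begin{equation}\label{e:w}
w\prec\omega,\qquad|\nabla w|^2\prec\eps\omega .
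\end{equation}
The parabolic Calder\'on--Zygmund inequality, which is uniform in $L$ by scaling, shows that $\partial_tw$ and $\nabla^2w$ are $\prec\eps$ in $\|\cdot\|_{1/\kappa}$ on $D_{J-1}$. Since $M,W\prec L^4$ pointwise, interpolation with \eqref{e:S4} shows that $M$ and $W$ are $\prec1$ in the dual norm. Hence, on $D_{J-1}$,
\begin{equation}\label{e:CZ}
\big\|(M+W)(|\partial_tw|+|\nabla^2w|)\big\|_1\prec\eps .
\end{equation}

We introduce
\[
g=f+\zeta-F_1(U)+\ha_0,\qquad\Gamma_j=\sup_{s\le L}s\|g\|_{s,2;D_j},\qquad\fe=\eps\omega+L^{-2}.
\]
Since $\omega\ge\omega_L$, we have $\fe\lesssim\omega^2L^{-1/2}$. By \eqref{e:S1} and \eqref{e:apriori},
\begin{equation}\label{e:ginf}
\|g\|_{s,\infty;D_J}\prec1\wedge\frac{\omega}{\eps s^2}.
\end{equation}
As $K_L$ annihilates constants, $w=-\eps K_L*(F_1(U)+g)$. Therefore $f-\fF(b)=E_1+E_2+E_3+E_4$, where
\begin{align*}
E_1&=f-F_2(u),& E_3&=F_0(U+w)-F_0(U)-wF_0'(U),\\
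E_2&=\Upsilon(\cdot,w),& E_4&=-\eps F_1'(U)\,K_L*g,
\end{align*}
and
\[
\Upsilon=\sum_{\nu_0<\nu\le\nu_2}\Upsilon_\nu,\qquad
\Upsilon_\nu(\cdot,a)=G_\nu(U+a)-\1_{\nu\le\nu_1}\big(G_\nu(U)+aG_\nu'(U)\big).
\]
We estimate these terms at a scale $r\le L$, on $D_j$ with $j\le J-1$.

\subsection{High frequencies}

\begin{lem}\label{l:high}
We have $\|E_1\|_{r,1}+\|E_2\|_{r,1}\prec\fe+\omega^2r^{-2}$.
\end{lem}
\begin{proof}
Let $H\prec L^{-2}$ be a primitive of $F^\circ-F_2$. The assumption on $f$ gives $E_1\nabla u=\nabla H(u)$. Put
\[
\sigma=\sup_{D_j}|\nabla w|+L^{-1},\qquad\mathbf n=\frac{\nabla u}{|\nabla u|^2+\sigma^2}.
\]
Then $\sigma^2\prec\fe$ and $(|\nabla u|^2+\sigma^2)^{-1}\le2W$. Moreover,
\[
E_1=\frac{\sigma^2E_1}{|\nabla u|^2+\sigma^2}+\dv\big(H(u)\mathbf n\big)-H(u)\dv\mathbf n ,
\]
with $|\mathbf n|\lesssim W^{1/2}$ and $|\dv\mathbf n|\lesssim W|\nabla^2u|$. By \eqref{e:S4} and \eqref{e:CZ}, $\|E_1\|_{r,1}\prec\fe+L^{-2}r^{-1}$. This suffices, since $\omega\ge L^{-1}$.

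For $E_2$, define the smooth function $\chi(\cdot,a)=\sum_\nu K_{L_\nu}*\Upsilon_\nu(\cdot,a)$. Then
\[
\Upsilon=\lL_z\chi+\sum_\nu\psi_{L_\nu}*\Upsilon_\nu .
\]
We use Taylor's formula in $a$ for $\nu\le\nu_1$, and the bound $\nu^{-1}\lesssim\omega$ for $\nu>\nu_1$. For $|a|\le1$ with $a\prec\omega$, the definition of $M$ then gives
\[
\partial_a^i\chi\prec\omega^{2-i}M\quad(i=0,1,2),\qquad\sum_\nu|\psi_{L_\nu}*\Upsilon_\nu|\prec L^{-2}M .
\]
The last bound uses $\nu L_\nu\ge L$. The chain rule yields the identity
\[
(\lL_z\chi)(\cdot,w)=\lL\big(\chi(\cdot,w)\big)+2\dv\big(\partial_a\chi\,\nabla w\big)-\partial_a\chi\,(\partial_t+\Delta)w-\partial_a^2\chi\,|\nabla w|^2 ,
\]
where the derivatives of $\chi$ are evaluated at $a=w$. By \eqref{e:S4}, \eqref{e:w} and \eqref{e:CZ}, the four terms have $\|\cdot\|_{r,1}$ norms $\prec\omega^2r^{-2}$, $\omega(\eps\omega)^{1/2}r^{-1}$, $\eps\omega$ and $\eps\omega$. The second of these is the geometric mean of the first and the third.
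\end{proof}

\subsection{Low frequencies and conclusion}

\begin{lem}\label{l:low}
For each $r\le L$ one can write $E_3+E_4=E'+E''$ with
\[
\|E'\|_{r,1}\prec\eps\omega+\eps\Gamma_{j+1},\qquad\|E''\|_{r,2}\prec\omega^2r^{-1/2}+\1_{r<L}\,\omega r^{-1}.
\]
\end{lem}
\begin{proof}
Since $F_0'''\prec1$, we have $E_3-\frac12F_0''(U)w^2\prec\omega^3\lesssim\omega^2r^{-1/2}$. This difference goes into $E''$. With $w_{>s}=\sum_{s'>s}w_{s'}$, write
\[
w^2=w_{>r}^2+\sum_{s\le r}w_s\,(w_s+2w_{>s}).
\]
The first term is smooth at scale $r$. By \eqref{e:S1b} it contributes $\omega^2r^{-1/2}$, and it also goes into $E''$. The others go into $E'$. Indeed, $w_s=-\eps k_s*(F_1(U)-\ha_0+g)$, so by \eqref{e:prod} their total contribution to $\|\cdot\|_{r,1}$ is
\[
\prec\sum_{s\le r}\eps\omega s^{3/2}\big(1\wedge s^{-3/2}+s^{-1}\Gamma_{j+1}\big)\prec\eps\omega+\eps\Gamma_{j+1},
\]
where we used $\omega L^{1/2}\le2$.

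In $E_4$, write $K_L=\sum k_s$ and use \eqref{e:prod} and \eqref{e:S1}. A term with $s\le r$ is $\prec\eps(1\wedge\nu_1s)\Gamma_{j+1}$ in $\|\cdot\|_{r,1}$, and goes into $E'$. A term with $s>r$ is $\prec\omega/r$ in $\|\cdot\|_{r,2}$ by \eqref{e:ginf}, and goes into $E''$.
\end{proof}

It remains to bound $\Gamma_j$. By definition,
\[
g=(f-\fF(b))+\zeta+\big(\ha_0-\eps F_1'(U)\,K_L*F_1(U)\big).
\]
The two lemmas and \eqref{e:S2} therefore show that $[g]_r^{D_j}\le Y+Y'$ for nonnegative functions with
\[
\|Y\|_2\prec\omega/r,\qquad\|Y'\|_1\prec\fe+\eps\Gamma_{j+1}+\omega^2r^{-2}.
\]
Multiplying by $[g]_r^{D_j}$ and integrating gives $\|g\|_{r,2}^2\le\|Y\|_2^2+2\|g\|_{r,\infty}\|Y'\|_1$. In \eqref{e:ginf}, use the bound $1$ against the term $\omega^2r^{-2}$ and the other bound against the rest. We obtain
\[
\Gamma_j^2\prec\omega^2+\frac\omega\eps\,(\fe+\eps\Gamma_{j+1}).
\]
Thus $x_j=\eps\Gamma_j/\fe$ satisfies $x_j^2\prec1+x_{j+1}$, while trivially $x_J\prec\eps L^3\le\eps^{-2}$. When we iterate, the exponents of the losses form a geometric series, so their sum is bounded independently of $J$. Since $2^{-J}\le\kappa$, we get $x_2\prec1$, that is, $\eps\Gamma_2\prec\fe$.

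The two lemmas with $j=1$ and $r=L$ now give $\|f-\fF(b)\|_{L,1;D_1}\prec\fe+\omega^2L^{-1/2}$. By Lemma~\ref{l:prod} this is \eqref{e:goal}, and Proposition~\ref{p:path} is proved.\qed

\section{Bounds on the stochastic objects}\label{s:stoch}

We now prove Proposition~\ref{p:stoch}. All bounds in this section hold on any ball of radius $\lesssim L$, so we do not keep track of domains.

\subsection{Reduction and preliminary bounds}\label{s:prelim}

Call an event \emph{overwhelming} if, for small $\eps$, its complement has probability at most $\exp(-\eps^{-c\kappa})$, where $c>0$ does not depend on $N$. An example is the event $\Omega_0$ that $|D^k\Psi|\le\eps^{-\kappa}$ for all $|k|\le N$ and $|t|\le2T\eps^{-2}$. For a random variable $S$, write $S=O_*(\sigma)$ if $(\E|S|^p)^{1/p}\prec p^C\sigma$ for all $p\ge2$, with $C$ numerical. In that case $S\prec\sigma$ on an overwhelming event.

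Scales $s<\eps^{10}$ are handled by trivial pointwise bounds. At the other scales, on $\Omega_0$, every quantity that we estimate is Lipschitz in $b\in\cC^1$, in the rescaled test function, in its centre, and in $a$. The Lipschitz constants are at most $\eps^{-C}$, and the bounds to be proved are at least $\eps^{C}$, with $C$ independent of $N$. After rescaling, backgrounds and test functions range over balls of $\cC^{\lfloor N/2\rfloor}$ on a bounded domain. Such balls have $\eps^{3C}$-nets in $\cC^1$ of cardinality $\exp(\eps^{-O(1/N)})$. Polynomially many choices of $z_0$, $L$, $s$ and $\nu$ suffice. So, if $N$ is large in terms of $\kappa$, \emph{it is enough to prove each bound on an overwhelming event, for fixed deterministic values of all these parameters}.

The covariance $\gG_\eps$ of $\Psi$ is the convolution of $\rho*\rho(-\,\cdot)$ with the periodisation of $\frac12\int_{|t|}^\infty e^{-\eps^2s}P(s,x)\,ds$. Letting derivatives fall on $\rho$, we get
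\begin{equation}\label{e:cov}
|D^k\gG_\eps(z)|\lesssim(1+|z|)^{-1},\qquad|D^k(\gG_\eps-\gG)(z)|\lesssim\eps,\qquad|z|\le(4\eps)^{-1}.
\end{equation}
Although these correlations have long range, the field contains a lot of independent local randomness.

\begin{lem}\label{l:resample}
For each $\varrho\ge1$ there is $\varrho'$ with the following property. If finitely many points $y_k$ are at mutual distance at least $\varrho'$, then there is a Gaussian field $\Psi'$ such that
\[
\Psi=\Psi'+p_k(\cdot-y_k)\quad\text{on }B(y_k,\varrho).
\]
Here the $p_k$ are i.i.d.\ centred Gaussian polynomials of ordinary degree at most two on $\R^4$, independent of $\Psi'$. The covariance matrix of their coefficients is bounded above and below uniformly in $\eps$. The same holds for $\Psi_0$.
\end{lem}
\begin{proof}
Take $\vartheta\in\cC_c^\infty$ equal to $1$ on $B(0,\varrho)-\supp\rho$. On polynomials of degree at most two, the map $p\mapsto(\lL+\eps^2)(\vartheta p)\in L^2$ is injective for every $\eps\in[0,1]$. For large $\varrho'$, the translates of its range by the $y_k$ have disjoint supports. Decompose the white noise into its components in these subspaces and in their orthogonal complement, and let $\Psi'$ be the field generated by the last one. The $k$-th component generates $\rho*(\vartheta\tilde p_k)(\cdot-y_k)$, for a nondegenerate Gaussian polynomial $\tilde p_k$. This vanishes on the other balls and equals $(\rho*\tilde p_k)(\cdot-y_k)$ on the $k$-th. Finally, convolution with $\rho$ is a bijection on polynomials of degree at most two.
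\end{proof}

A sum over unit cells splits into $O(1)$ sums over well separated cells. When we ``condition on $\Psi'$'' below, we apply the lemma to each of these sums.

For $0<|h|\le L$, define
\[
\X_hg(y)=\begin{cases}\big(g(y),\,g(y-h)\big),&|h|\ge1,\\[2pt]\big(g(y),\,(g(y-h)-g(y))/\|h\|\big),&|h|<1.\end{cases}
\]
Let $\Sigma_h$ and $\Sigma_h^0$ be the covariance matrices of $\X_h\Psi(y)$ and $\X_h\Psi_0(y)$. They are bounded and differ by $O(\eps)$, by \eqref{e:cov} and the evenness of the covariances. They are also uniformly nondegenerate, by Lemma~\ref{l:resample}: use two balls if $|h|$ is large, and otherwise one ball containing both points.

\begin{lem}\label{l:series}
The series \eqref{e:A} converge absolutely, with sums of absolute values $\lesssim\|F\|_{L^2(\mu)}^2$.
\end{lem}
\begin{proof}
By nondegeneracy, $|\gG(z)|\le C_0\exp(-c(\|z\|\wedge1)^2)$. Also $|\gG(z)|\lesssim|z|^{-1}$ and $\int P(t,x)\,dt=(4\pi|x|)^{-1}$. It follows that $\int P|\gG|^n\lesssim C_0^n/n$ for $n\ge3$. Since $\|F\|^2_{L^2(\mu)}=\sum n!\,C_0^n\ha_n^2$, the claim follows from the Cauchy--Schwarz inequality.
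\end{proof}

For $Z\colon\R^2\to\R$, let $\jJ(\Sigma,m)$ be the integral of $Z$ against $\nN(m,\Sigma)$. We write $\nabla\jJ$ for its gradient in $m$, and $\jJ(m)=\jJ(\Sigma_h,m)$. Let $\Pi_j$ be the projection onto the $j$-th Wiener chaos. The next lemma assumes no regularity of $Z$. Bounds of a similar nature were obtained by a different method in \cite{Xu18,KZ}.

\begin{lem}\label{l:gauss}
Let $|Z(x)|\le\mathsf z(1+|x|)^6$, $1\le r\le L$, $|\phi|\le r^{-5}\1_{B(z,r)}$ and $S=\scal{Z(\X_hU),\phi}$. Uniformly in $h$,
\[
S-\sum_{j\le4}\Pi_jS=O_*(\mathsf z\,r^{-5/2}),\qquad
\Pi_jS=O_*\Big(r^{-j/2}\sup_y|\nabla^j\jJ(\X_hb(y))|\Big)\quad(j\le4).
\]
\end{lem}
\begin{proof}
By \eqref{e:cov}, the covariance of $\X_h\Psi(y)$ and $\X_h\Psi(y')$ is $\lesssim\mathsf c(y-y')$, where
\[
\mathsf c(y)=\sum_{h'\in\{0,\pm h\}}(1+|y+h'|)^{-1}.
\]
The second bound follows from hypercontractivity and from $\iint|\phi(y)\phi(y')|\,\mathsf c(y-y')^j\lesssim r^{-j}$.

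For the first, write $S$ as an average of sums over translates of $\mathbf Z^4$. Colouring a graph of bounded degree, split each sum into $O(1)$ sums in which the pairs $\{y_k,y_k-h\}$ are well separated from one another. By Minkowski's inequality we may assume that $S=\sum_k\phi(y_k)Z(\X_hU(y_k))$ is such a sum.

Lemma~\ref{l:resample}, with one or two balls per pair, shows that the vectors $\X_h\Psi(y_k)$ are independent and uniformly nondegenerate given $\Psi'$. Let $\bar S=\E(S\,|\,\Psi')$. The Marcinkiewicz--Zygmund inequality gives $S-\bar S=O_*(\mathsf z\,r^{-5/2})$. By hypercontractivity, the same is true of $\Pi_j(S-\bar S)$ for $j\le4$.

Next, $\bar S=\sum_k\phi(y_k)\bar Z_k(\X_h\Psi'(y_k))$, where $\bar Z_k$ is a Gaussian mollification of a bounded translate of $Z$. Hence $|\nabla^5\bar Z_k(x)|\lesssim\mathsf z(1+|x|)^6$. The field $\Psi'$ comes from an orthogonal projection of the noise, and this projection contracts tensor norms. The fifth Malliavin derivative therefore satisfies
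\[
\|\mathsf D^5\bar S\|^2\lesssim\sum_{k,l}|\phi(y_k)\phi(y_l)|\,|\nabla^5\bar Z_k|\,|\nabla^5\bar Z_l|\,\mathsf c(y_k-y_l)^5 .
\]
Since $\sum_l\mathsf c(y_k-y_l)^5\prec1$, we get $\|\mathsf D^5\bar S\|=O_*(\mathsf z\,r^{-5/2})$. To conclude, apply five times to $\bar S-\sum_{j\le4}\Pi_j\bar S$ the Gaussian Poincar\'e inequality $\|Y-\E Y\|_{L^p}\lesssim\sqrt p\,\|\mathsf DY\|_{L^p}$, which holds for Hilbert space valued $Y$ \cite{Pis86}.
\end{proof}

\subsection{Oscillation bounds}

\begin{lem}\label{l:osc}
Let $\nu_0<\nu\le\nu_2$, and let $|G|\le1$ have spectrum in $\{\nu/4\le|\cdot|\le4\nu\}$. Put $O_s=\1_D\sup_{|a|\le1}[G(U+a)]_s$. On an overwhelming event,
\begin{align}
\|O_s\|_1+\|O_s\|_2^2&\prec(\nu s)^{-2}&&\text{if }s\le1,\label{e:osc1}\\
\|O_s\|_2&\prec\nu^{-2}s^{-5/2}&&\text{if }1\le s\le L\text{ and }\nu\le L.\label{e:osc2}
\end{align}
\end{lem}
\begin{proof}
\emph{Non-stationary phase.} Let $s\le1$. Write $\partial_0=\partial_t$, $s_0=s^2$ and $s_1=s_2=s_3=s$. Set
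\[
\delta_i=\eps^{-\kappa}\big(\nu^{-1/2}\vee(\nu s_i)^{-1}\big),\qquad\nN_s=\{|\partial_iU|\le\delta_i\text{ for }i=0,\dots,3\}.
\]
We claim that on $\Omega_0$, for all $a$ and all $\phi\in\bB_z^s$,
\begin{equation}\label{e:nsp}
|\scal{G(U+a),\phi}|\lesssim s^{-5}|\nN_s\cap B(z,s)|+\eps^{100}.
\end{equation}
Let $\vartheta$ be a cutoff equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. With $\vartheta_i=\vartheta(\partial_iU/\delta_i)$, insert the partition
\[
1=\prod_i\vartheta_i+\sum_i(1-\vartheta_i)\prod_{j<i}\vartheta_j .
\]
The first term is supported in $\nN_s$. On the support of the $i$-th remaining term, $|\partial_iU|\ge\delta_i/2$, and we integrate by parts $n$ times in direction $i$. The $n$-th primitive of $G$ is $O(\nu^{-n})$. Each derivative of a cutoff or of $1/\partial_iU$ costs a factor $O(\nu^{1/2})$, and each derivative of $\phi$ costs $s_i^{-1}$. The result is
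\[
\lesssim\big((\nu^{1/2}+s_i^{-1})/(\nu\delta_i)\big)^n\lesssim\eps^{n\kappa}.
\]
Taking $n\ge100/\kappa$ and $N\ge2n+4$ proves \eqref{e:nsp}.

\emph{Small scales.} Given $\Psi'$, the space-time gradient of $U$ at a point of a selected cell has a bounded density. The point therefore belongs to $\nN_s$ with conditional probability
\[
\lesssim(1\wedge\delta_0)(1\wedge\delta_1)^3\prec(\nu s)^{-2}.
\]
Indeed, for $s\le\nu^{-1/2}$ the product is at most $\delta_1^2$, and otherwise it is $\prec\nu^{-3/2}(\nu^{-1/2}+\nu^{-1}s^{-2})$.

A sum of independent $[0,1]$-valued variables exceeds twice its mean by more than $\eps^{-\kappa}$ with probability at most $\exp(-\eps^{-\kappa})$. We apply this to the volumes of $\nN_s$ in the unit cells. On an overwhelming event, the volume fraction of $\nN_s$ in a ball of radius $CL$ is then $\prec(\nu s)^{-2}+L^{-5}\lesssim(\nu s)^{-2}$. Together with \eqref{e:nsp} and $O_s\lesssim1$, this proves \eqref{e:osc1}.

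\emph{Large scales.} Let $\fm_k=|\nN_1\cap B(y_k,1)|$ for $y_k\in\mathbf Z^4$, and let $\sigma=\eps^{-\kappa}\nu^{-1/2}$. Take $y,y'\in B(y_k,1)$ and condition on $\Psi'$. The difference of the space-time gradients of $U$ at $y$ and $y'$ is a fixed vector plus the Hessian of $p_k$ applied to $y-y'$. Its density is $\lesssim\|y-y'\|^{-4}$. Given also the Hessian, the gradient at $y$ still has a bounded density. Hence
\begin{equation}\label{e:m2}
\E(\fm_k^2\,|\,\Psi')\lesssim\iint\sigma^4\Big(1\wedge\frac{\sigma^4}{\|y-y'\|^4}\Big)dy\,dy'\prec\nu^{-4}.
\end{equation}
As before, on an overwhelming event, the sum over a ball of radius $CL$ satisfies
\begin{equation}\label{e:m2sum}
L^{-5}\sum_k\fm_k^2\prec\nu^{-4}+L^{-5}\lesssim\nu^{-4}.
\end{equation}

Fix $a$ and $\phi\in\bB_z^s$. A partition of unity at scale one gives $\scal{G(U+a),\phi}=s^{-5}\sum_kY_k$. Within each separated family, the $Y_k$ are independent given $\Psi'$. Their conditional means are $O(\eps^{100})$, because $G$ has frequency $\gtrsim\eps^{-\kappa}$ and is integrated against a Gaussian density of variance $\gtrsim1$. By \eqref{e:nsp}, $|Y_k|\lesssim\fm_k+\eps^{100}+\1_{\Omega_0^c}$. By Markov's inequality, $\PP(\Omega_0^c\,|\,\Psi')\le\eps^{100}$ on an overwhelming event, and there \eqref{e:m2} gives $\E(Y_k^2\,|\,\Psi')\prec\nu^{-4}$.

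For independent centred square integrable variables $\tilde Y_k$, \cite[Thm~2.1]{BT08} states that
\[
\PP\Big(\big|\textstyle\sum\tilde Y_k\big|\ge x,\ \sum(\tilde Y_k^2+\E\tilde Y_k^2)\le x'\Big)\le2e^{-x^2/(2x')}.
\]
Apply this conditionally, with $x=\eps^{-\kappa}\sqrt{x'}$, for the $O(|\log\eps|)$ relevant dyadic values of $x'$. On an overwhelming event,
\[
|\scal{G(U+a),\phi}|^2\prec s^{-5}\nu^{-4}+s^{-10}\sum_{y_k\in B(z,Cs)}\fm_k^2 .
\]
By Section~\ref{s:prelim}, this holds uniformly in $a$, $\phi$ and $z$. Averaging in $z$ and using \eqref{e:m2sum} proves \eqref{e:osc2}.
\end{proof}

We can now prove \eqref{e:S4}. Apply the lemma to a constant multiple of $\eps^\kappa\nu^{-i}G_\nu^{(i)}$. Each term in the definition of $M$ is then $\prec1\wedge(\nu s)^2$ in $\|\cdot\|_1$, so $\|M\1_D\|_1\prec1$. As for $W$, we have $\E(W\,|\,\Psi')\lesssim1$ on the selected cells, because $|x|^{-2}$ is locally integrable in $\R^3$. Since $W\le L^2$, the bound for sums of bounded independent variables gives $\|W\1_D\|_1\prec1+L^{-3}$.

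\subsection{First order bounds}

Say that a function $G$ has \emph{order $n$} if $\scal G^{(j)}(0)\prec\eps^{(n-j)/2}$ for $0\le j<n$. Put $R=F_1-Q$. The Gaussian density is a Schwartz function and $\nu_i\gtrsim\eps^{-\kappa}$. Together with \eqref{e:trunc}, this gives $\scal{F_i-F}^{(j)}(0)=O(\eps^{50})$ for each fixed $j$. By \eqref{e:crit}, the orders are therefore as follows:
\[
\begin{array}{c|c|c|c}
4&3&2&1\\\hline
R&F_1-\ha_0,\ \ Q-\ha_0,\ \ \tilde Q,\ \ R',\ \ F_0'-Q'&Q',\ \ \tilde Q'&F_0'',\ \ x
\end{array}
\]
Let $G\prec(1+|x|)^3$ have order $n\le4$. The variable $U(y)$ has mean $\prec L^{-1/2}$ and variance $C_0+O(\eps)$. In a Gaussian average, one derivative in the variance amounts to two in the mean. Taylor's formula thus gives
\begin{equation}\label{e:onept}
\E G^{(j)}(U(y))\prec L^{-(n-j)_+/2},\qquad j\le4,
\end{equation}
with the derivatives placed on the density. Lemma~\ref{l:gauss} for $s\ge1$, and the pointwise bound for $s<1$, yield
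\begin{equation}\label{e:first}
\|G(U)\|_{s,\infty}\prec1\wedge s^{-n/2}.
\end{equation}
This applies to every function in the table except $R'$, for which we only know $R'\prec\nu_1(1+|x|)^2$. But $R'=(F_0'-Q')+\sum_{\nu_0<\nu\le\nu_1}G_\nu'$, so Lemma~\ref{l:osc} gives
\begin{equation}\label{e:Rprime}
\|R'(U)\|_{s,2}\prec s^{-1}\wedge s^{-3/2}.
\end{equation}
The bounds \eqref{e:S1} and \eqref{e:S1b} follow.

\subsection{Second order bounds}

Let $G,\tilde G\prec(1+|x|)^3$ be smooth, and suppose that the orders of $G'$ and $\tilde G$ add up to $n\in\{5,6\}$. Define $Z$ by
\begin{equation}\label{e:Z}
Z(\X_hg(y))=G'(g(y))\,\tilde G(g(y-h)).
\end{equation}
Let $j\le4$, let $|m|\le2$ with $m\prec L^{-1/2}$, and let $\Sigma$ lie between $\Sigma_h$ and $\Sigma_h^0$. We claim that
\begin{equation}\label{e:J}
\nabla^j\jJ(\Sigma,m)\prec\begin{cases}|h|^{-(n-j)/2},&1\le|h|\le L,\\ \|h\|^{-1},&|h|<1.\end{cases}
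\end{equation}
For $|h|\ge1$, all derivatives, including the one on $G$, can be placed on a nondegenerate Gaussian density. So every derivative of $\jJ$ of fixed order is $\prec1$. At $(C_0I,0)$ the integral factorises, so $\nabla^j\jJ\prec\eps^{(n-j)/2}$ there for $j\le n$. Since $|\Sigma-C_0I|+|m|^2+\eps\prec|h|^{-1}$, Taylor's formula gives the claim as in \eqref{e:onept}. For $|h|<1$, integrate by parts using
\begin{equation}\label{e:ibp}
Z(x)=\big(\partial_1-\|h\|^{-1}\partial_2\big)\big[G(x_1)\,\tilde G(x_1+\|h\|x_2)\big].
\end{equation}

Set $q(h)=|h|^{-2}$ for $|h|\ge1$ and $q(h)=\|h\|^{-1}$ otherwise. Since $\int P\,dt=(4\pi|x|)^{-1}$, we have
\begin{equation}\label{e:q}
\int|K_s|\,q\prec1,\qquad\int|K_s|\lesssim s^2,\qquad4\le s\le L .
\end{equation}

\begin{lem}\label{l:second}
For $L^{1/2}\le r\le L$, on an overwhelming event,
\begin{gather}
\|Q'(U)\,K_r*Q(U)\|_{r,\infty}\prec r^{-1/2},\label{e:QQ}\\
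\|F_1'(U)\,K_r*F_1(U)-Q'(U)\,K_r*Q(U)-A-\dot AU\|_{r,2}\prec r^{-5/8}+\nu_1r^{-5/4}.\label{e:FF}
\end{gather}
\end{lem}
\begin{proof}
Fix $\phi\in\bB_z^r$, and write $S_h=\scal{Z(\X_hU),\phi}$ for $|h|\le r$. Recall that the kernels annihilate constants.

For \eqref{e:QQ}, take $(G,\tilde G)=(Q,Q-\ha_0)$, so that $n=5$. By Wick's formula and \eqref{e:onept},
\[
\E S_h\prec\sum_{k\le2}(1+|h|)^{-k}L^{k-5/2}\lesssim q(h)L^{-1/2}.
\]
Lemma~\ref{l:gauss} and \eqref{e:J} bound the other chaos components, and give $S_h=O_*(q(h)r^{-1/2}+r^{-5/2})$. Now integrate against $K_r(h)$ using \eqref{e:q}.

For \eqref{e:FF}, the difference of the two products equals
\[
R'(U)\,K_r*(F_1(U)-\ha_0)+Q'(U)\,K_r*R(U).
\]
Let $s_*\simeq r^{5/8}$. By \eqref{e:prod}, \eqref{e:first} and \eqref{e:Rprime}, each $k_s$ with $s_*<s\le r$ contributes $\prec s^2s^{-3}$. We may therefore replace $K_r$ by $K_{s_*}$. Let $Z$ be the sum of the functions \eqref{e:Z} for the pairs $(R,F_1-\ha_0)$ and $(Q,R)$, both of which have $n=6$. By Lemma~\ref{l:gauss} with $\mathsf z\prec\nu_1$, and by \eqref{e:J},
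\[
S_h=\big\langle\jJ(\X_hb)+\nabla\jJ(\X_hb)\cdot\X_h\Psi,\,\phi\big\rangle+O_*\big(q(h)r^{-1}+\nu_1r^{-5/2}\big).
\]
We modify the first term in three steps, each with an error $O_*(q(h)r^{-1})$.
\begin{itemize}
\item Replace the function being tested by $\jJ(0)+\nabla\jJ(0)\cdot\X_hU$. This uses $\nabla^2\jJ\prec q(h)$ and $b\prec L^{-1/2}$, and the fact that $\X_h\Psi$ tested against $\phi$ times a bounded deterministic function is $O_*(r^{-1/2})$.
\item Replace $\Sigma_h$ by $\Sigma_h^0$. This changes $\jJ(0)$ by $\prec\eps q(h)$, and $\nabla\jJ(0)$ by $\prec\eps r^{1/2}q(h)$.
\item Replace $\X_hU$ by $(U,U)$ if $|h|\ge1$, and by $(U,0)$ if $|h|<1$. Moving the increment onto $\phi$, the tested difference is $O_*((1+|h|)r^{-3/2})$. It is multiplied by $\nabla\jJ\prec(1+|h|)^{-1/2}q(h)$.
\end{itemize}
The result is
\begin{equation}\label{e:Sh}
S_h=\scal{I_h(0)+I_h'(0)U,\phi}+O_*\big(q(h)r^{-1}+\nu_1r^{-5/2}\big),
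\end{equation}
where, with $Y=\Psi_0(h)+m$ and $\tilde Y=\Psi_0(0)+m$,
\[
I_h(m)=\E\big[R'(Y)(F_1(\tilde Y)-\ha_0)+Q'(Y)R(\tilde Y)\big].
\]
Integrated against $K_{s_*}$, the error in \eqref{e:Sh} is $O_*(r^{-1}+\nu_1r^{-5/4})$.

It remains to identify the constants. Let $I_h^0$ be defined like $I_h$, with $F$ in place of $F_1$ and $F-Q$ in place of $R$, the derivative being distributional. For $|h|\ge1$, the difference $I_h-I_h^0$ and its derivative are $O(\eps^{50})$ at $m=0$, by \eqref{e:trunc} and the smoothness of the density. For $|h|<1$ they are
\[
\prec\|h\|^{-1}\wedge\nu_1^{-1}\|h\|^{-2}.
\]
The first bound comes from \eqref{e:ibp}. For the second, use \eqref{e:trunc} to pass from $F$ to $F^\circ$, and integrate by parts once more, recalling that $F^\circ-F_1$ has a primitive $\prec\nu_1^{-1}$. The integral of these errors against $|K_{s_*}|$ is $\prec\nu_1^{-1}\lesssim r^{-5/8}$.

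Finally, $F-Q$ contains only Hermite polynomials of degree at least four. By orthogonality,
\begin{align*}
I_h^0(0)&=\sum_{n\ge3}(n+1)!\,\ha_n\ha_{n+1}\gG(h)^n,\\
(I_h^0)'(0)&=\sum_{n\ge3}\big((n+1)^2n!\,\ha_{n+1}^2+(n+2)!\,\ha_n\ha_{n+2}\big)\gG(h)^n+24\,\ha_2\ha_4\gG(h)^2 .
\end{align*}
By Lemma~\ref{l:series}, the two series integrate against $P$ to $A$ and $\dot A$. They are $O(|h|^{-3})$ at infinity, so using $K_{s_*}$ instead of $P$ makes an error $O(s_*^{-1})$. The last term contributes $\prec\eps^{1/2}$, and it multiplies $\scal{U,\phi}\prec r^{-1/2}$. This proves \eqref{e:FF}.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{p:stoch}]
We prove \eqref{e:S2} at scale $r$. By \eqref{e:prod} and \eqref{e:S1}, the kernels $k_s$ with $s>r$ contribute $\prec\eps L^{1/2}/r$, and those with $s\le r$ contribute $\prec\eps$. Since $\ha_0\prec\eps$, this settles the case $r\le L^{1/2}$. For $r\ge L^{1/2}$, Lemma~\ref{l:second} and \eqref{e:crit} give
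\[
\|\ha_0-\eps F_1'(U)\,K_r*F_1(U)\|_{r,2}\prec\eps\big(r^{-1/2}+L^{5/8}r^{-5/4}\big)\lesssim\eps L^{1/2}/r .
\]

For \eqref{e:S3}, note that $Q-\tilde Q$ is affine with coefficients $O(\eps)$. By \eqref{e:prod} and \eqref{e:first}, replacing $\tilde Q$ by $Q$ in the product term of $\qQ(b)$ costs $\prec\eps^2L^{1/2}$ in $\|\cdot\|_{L,\infty}$. The bound on $\qQ(b)$ then follows from \eqref{e:first} and \eqref{e:QQ}. Since $F_1-\tilde Q=R+\eps(A+\dot Ax)$, the bounds \eqref{e:first} and \eqref{e:FF} with $r=L$ give
\[
\|\fF(b)-\qQ(b)\|_{L,\infty}\prec L^{-2}+\eps L^{-5/8}+\eps^2L^{1/2}\lesssim\omega_L^2L^{-1/2}.\qedhere
\]
\end{proof}

\section{Identification of the limits}\label{s:limits}

\subsection{Comparison with the cubic equation}\label{s:general}

We first recall the known result for cubic nonlinearities. For $\lambda\in\R^4$, consider on $\T^3$ the equation
\begin{equation}\label{e:cubic}
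\lL\Phi_\eps=-\sum_{j=0}^3\lambda_jH_j(\Phi_\eps;C_0/\eps)-6\ell_\eps\lambda_3(3\lambda_3\Phi_\eps+\lambda_2)+\xi_\eps ,
\end{equation}
and let $X_\eps=\eps^{-1/2}\Psi(t/\eps^2,x/\eps)$.

\begin{thm}[\cite{Hai14,HX18}]\label{t:cubic}
There are constants $\ell_\eps=c_2|\log\eps|+O(1)$ with the following property. Let $\lambda^{(\eps)}\to\lambda$, and let $\Phi_\eps$ solve \eqref{e:cubic} with parameters $\lambda^{(\eps)}$ and continuous initial data converging to $\phi_0$ in $\cC^\eta$. Then $\Phi_\eps$ converges to a process $\Phi^\lambda$ which does not depend on the approximating sequences. Moreover, with $\tau$ as in \eqref{e:tau}, the random variables $\sup_{0<t\le\tau}t^{-\eta/2}\|\Phi_\eps(t)-X_\eps(t)\|_{L^\infty}$ are bounded in probability as $\eps\to0$.
\end{thm}

This is the solution theory of \cite[Thm~7.8, Secs~9.4 and~10.5]{Hai14}, with the counterterm for $\lambda_2$ computed in \cite[Sec.~3.3]{HX18}. The last assertion is the bound on the coefficient of $\1$ in the $\mathcal D^{\gamma,\eta}$ norm of the abstract solution. The Wick constant used in those papers differs from $C_0/\eps$ by a convergent sequence, which only reparametrises the limits.

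The process $\Phi^{(0,\lambda,0,a)}$ with $a>0$ is the member of the $\Phi^4_3(a)$ family indexed by $\lambda$. For $\lambda_3=0\neq\lambda_2$ one obtains $\Phi^3_3$, and for $\lambda_2=\lambda_3=0$ the linear equation.

As in \cite{FG19}, we associate four effective parameters with a nonlinearity $F=F^{(\eps)}$:
\begin{equation}\label{e:lambda}
\begin{aligned}
\lambda_3^{(\eps)}&=\ha_3,&\lambda_1^{(\eps)}&=\eps^{-1}\ha_1-\dot A-18\ha_3^2\ell_\eps,\\
\lambda_2^{(\eps)}&=\eps^{-1/2}\ha_2,\quad&\lambda_0^{(\eps)}&=\eps^{-3/2}(\ha_0-\eps A)-6\lambda_2^{(\eps)}\lambda_3^{(\eps)}\ell_\eps .
\end{aligned}
\end{equation}
With these values, \eqref{e:cubic} is exactly the rescaling of \eqref{e:F} with $\tilde Q$ in place of $F$.

\begin{thm}\label{t:general}
Let $F^{(\eps)}$ be measurable functions with $|F^{(\eps)}|\le\Lambda$ and $\lambda^{(\eps)}\to\lambda\in\R^4$. Let $u$ solve \eqref{e:F} on $\eps^{-1}\T^3$, and suppose that $u_\eps=\eps^{-1/2}u(t/\eps^2,x/\eps)$ satisfies \eqref{e:data} with $\delta=\eps$. Then $u_\eps$ converges to $\Phi^\lambda$.

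More precisely, let $\Phi_\eps^\pm$ solve \eqref{e:cubic} with initial condition $u_\eps(0)$ and parameters $\lambda^{(\eps)}\mp(\eps^{1/36},0,0,0)$. With probability tending to one, every maximal solution satisfies
\begin{equation}\label{e:sandwich}
\Phi_\eps^--\eps^{1/4}\le u_\eps\le\Phi_\eps^++\eps^{1/4}\qquad\text{on }[0,\tau]\times\T^3 .
\end{equation}
\end{thm}
\begin{proof}
The norm of $\cC^\eta$ is equivalent to $\sup_{t\le1}t^{-\eta/2}\|e^{t\Delta}\cdot\|_{L^\infty}$, which is monotone on nonnegative functions. Since both $\Phi_\eps^\pm$ converge to $\Phi^\lambda$, it suffices to prove \eqref{e:sandwich}.

The convergence of $\lambda^{(\eps)}$ implies \eqref{e:crit}. Take
\[
\fr=2\|u(0)\|_{L^\infty}\vee C_*|\log\eps|^{1/2},
\]
so that $\Lambda(\fr)\le\eps^{-\kappa/2}$. We work on the event where:
\begin{itemize}
\item the bounds of Proposition~\ref{p:stoch} hold both for $F$ and for $\tilde Q$;
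\item $|\Psi|\le\fr/8$ for $0\le t\le T\eps^{-2}$;
\item $\Phi_\eps^\pm$ exist up to time $\tau$, and the random variables in Theorem~\ref{t:cubic} are at most $\eps^{-\kappa/2}$.
\end{itemize}
For large $C_*$, the probability of this event tends to one. The rest of the argument is deterministic.

\emph{Step 1: the feedback.} Given a maximal solution $u$, let $\tilde u$ solve
\[
\lL\tilde u=-\eps\tilde Q(\tilde u)+\hxi+\gamma(u-\tilde u),\qquad\tilde u(0)=u(0),\qquad\gamma=\eps^{16/9}.
\]
With $d=u-\tilde u$ and $\tilde f=\tilde Q(\tilde u)$, we have
\begin{equation}\label{e:d}
(\lL+\gamma)d=-\eps(f-\tilde f),\qquad d(0)=0 .
\end{equation}
Let $t_*$ be the supremum of the times $t\le\tau\eps^{-2}$ up to which both solutions exist and $|d|\le\eps^{3/4}$. Before $t_*$ we have $|\gamma d|\le\eps^{5/2+1/36}$. By the comparison principle, the rescaling of $\tilde u$ then lies between $\Phi_\eps^-$ and $\Phi_\eps^+$. In particular, neither solution explodes at $t_*$, and \eqref{e:sandwich} holds up to time $\eps^2t_*$. We will show that
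\begin{equation}\label{e:improve}
d\prec\eps^{7/9}\qquad\text{for }t\le t_* .
\end{equation}
Since $\frac79>\frac34$, this forces $t_*=\tau\eps^{-2}$ if $\kappa$ is small enough, and the theorem follows.

\emph{Step 2: a priori bounds.} The comparison just made, together with $\eta\ge-\frac{1+\kappa}2$, gives
\begin{equation}\label{e:v}
|u-\Psi|\vee|\tilde u-\Psi|\le2\eps^{-\kappa}t^{-1/4},\qquad1\le t\le t_* .
\end{equation}
Hence $|u|,|\tilde u|\le\fr$ for $\eps^{-1/2}\le t\le t_*$. At earlier times, as long as $|u|\le\fr$, Duhamel's formula for $u-\Psi$ gives $|u|\le\|u(0)\|_{L^\infty}+2\sup|\Psi|+1\le\frac34\fr+1$. So $|u|,|\tilde u|\le\fr$ on all of $[0,t_*]$, and the truncation of the nonlinearities has no effect.

Call $(z_0,L)$ \emph{interior} if $\eps^{-10\kappa}\le L\le\eps^{-9/10}$ and $(J+1)L^2\le t_0\le t_*$. For such a pair, \eqref{e:v} shows that Proposition~\ref{p:path} applies to $u$, and also to $\tilde u$ with nonlinearity $\tilde Q$ and $e=\gamma d$.

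Consider a test function at scale $s\le L$ supported in the set $D_J$ of an interior pair. Either $s\lesssim\eps^{-10\kappa}$, or it is a sum of $O(1)$ bounded multiples of test functions at a comparable scale, each supported in the set $D_1$ of an interior pair of that scale. The pointwise bound on $f$ and $\tilde f$ in the first case, and part (i) in the second, verify the hypothesis of part (ii). Therefore
\[
\|f-\qQ(b)\|_{L,\infty;D_1}+\|\tilde f-\qQ(\tilde b)\|_{L,\infty;D_1}\prec\omega_L^2L^{-1/2},
\]
with the same $\qQ$ in both terms and $b-\tilde b=\psi_L*(\1_{D_J}d)$.

For $|\sigma|\le1$, the function $b+\sigma L^{-1/2}\eps^{-3/4}(\tilde b-b)$ belongs to $\vV_L$. Applying $\qQ$ to it and testing gives a polynomial in $\sigma$ of degree at most five. By \eqref{e:S3} this polynomial is $\prec L^{-3/2}$ on $[-1,1]$, and hence so is its derivative. Comparing $\sigma=0$ with $\sigma=L^{1/2}\eps^{3/4}$, we conclude that
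\begin{equation}\label{e:diff}
\|f-\tilde f\|_{L,\infty;D_1}\prec\omega_L^2L^{-1/2}+\eps^{3/4}L^{-1}.
\end{equation}

\emph{Step 3: improving the bound.} Let $z=(t,x)$ with $t\le t_*$. By \eqref{e:d}, $d(z)$ is the integral of $-\eps(f-\tilde f)(z')$ against $\1_{t'>0}\,e^{-\gamma(t-t')}P(z-z')$. Decompose this kernel smoothly according to the dyadic sizes $s$ of $|z-z'|$ and $s'$ of $\sqrt{t'}$.

The pieces with $s>\eps^{-8/9-\kappa}$ have total mass $O(\eps^{100})$. The pieces with $s\wedge s'\lesssim\eps^{-10\kappa}$ have total mass $\prec1$. There remain $O(|\log\eps|^2)$ pieces. Each has size $O(s^{-3})$, is smooth at scale $s\wedge s'$, and is supported in a time interval of length $O((s\wedge s')^2)$. Take $L$ to be a small fixed multiple of $s\wedge s'$. The piece is then a sum of $O((s/L)^3)$ test functions at scale $L$, with weights $O(s^{-3}L^5)$, each supported in the set $D_1$ of an interior pair. By \eqref{e:diff},
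\[
d(z)\prec\eps+\max_{L\le\eps^{-8/9-\kappa}}\big(\eps L^{1/4}+\eps^3L^{5/2}+\eps^{7/4}L\big)\prec\eps^{7/9}.
\]
This is \eqref{e:improve}.
\end{proof}

\subsection{Weakly nonlinear regime}

\begin{proof}[Proof of Theorem~\ref{t:main}]
What remains is a computation of coefficients, as in \cite[Sec.~5.1]{HX18}. Write $\ha_j(\theta,h)$, $A(\theta,h)$ and $\dot A(\theta,h)$ for the coefficients of $V_\theta'(\cdot+h)$. By Lemma~\ref{l:series}, $A$ and $\dot A$ are bounded and Lipschitz in $\theta$. Since $\partial_h\ha_n=(n+1)\ha_{n+1}$, the $h$-derivatives of the partial sums of $A$ are the partial sums of $\dot A$. These are uniformly bounded, so $A$ is also Lipschitz in $h$.

In the first case, apply Theorem~\ref{t:general} to $F=V_\theta'$. We have $\ha_0(\theta,0)=O(\theta^2)$ and $\ha_1(\theta,0)=\ha_1'\theta+O(\theta^2)$, while $\ha_2(\theta,0)$ and $A(\theta,0)$ are $O(\theta)$. As $\theta=O(\eps|\log\eps|)$, the parameters \eqref{e:lambda} converge to $(0,\lambda,0,\ha_3)$.

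In the second case, apply Theorem~\ref{t:general} with $\delta=\eps^\alpha$ in place of $\eps$, and with $F=(\eps/\delta)V_\theta'(\cdot+h)$. Since $\alpha<1$, we have $\lambda_3^{(\delta)}\ell_\delta\to0$. As long as $\lambda_2^{(\delta)}$ stays bounded,
\begin{gather*}
\lambda_2^{(\delta)}=\eps\delta^{-3/2}\ha_2(\theta,h),\qquad\lambda_1^{(\delta)}=\eps\delta^{-2}\ha_1(\theta,h)+o(1),\\
\lambda_0^{(\delta)}=\eps\delta^{-5/2}\big(\ha_0(\theta,h)-\eps A(\theta,h)\big)+o(1).
\end{gather*}
Put $\sigma=\eps^{\beta'/2}$, so that $\theta\lesssim\sigma^2$ and $\eps\le\sigma^3$. For $h=O(\sigma)$, \eqref{e:pitch} gives
\begin{gather*}
\ha_2(\theta,h)=3\ha_3h+O(\sigma^2),\qquad\ha_1(\theta,h)=3\ha_3h^2+\ha_1'\theta+O(\sigma^3),\\
\ha_0(\theta,h)-\eps A(\theta,h)=\ha_3h^3+\ha_1'\theta h-\eps A+O(\sigma^4).
\end{gather*}
The last expression is continuous in $h$ and equals $\sigma^3(p(h/\sigma)+o(1))$. If $r$ is a simple root of $p$, it therefore has an exact zero $h_\eps=(r+o(1))\sigma$. With $\alpha=\frac{1+\beta'}2$, we get $\lambda_2^{(\delta)}=O(\eps^{(1-\beta')/4})$ and $\lambda^{(\delta)}\to(0,p'(r),0,0)$.

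The equations $p(r)=p'(r)=0$ force $\beta=\frac23$, $2\ha_3r^3=-A$ and the stated value of $c$. With $h_\eps=r\eps^{1/3}$ and $\alpha=\frac89$, the leading terms in $\lambda_0^{(\delta)}$ and $\lambda_1^{(\delta)}$ cancel, leaving $O(\eps^{1/9})+o(1)$. Thus $\lambda^{(\delta)}\to(0,0,3\ha_3r,0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
Let $V_*$ be continuous, even, compactly supported and smooth away from $0$. Assume that $V_*'$ is integrable and that $V_*'(u)\to+\infty$, as slowly as we wish, when $u\uparrow0$. Set
\[
V_\theta(u)=V_*(u)+cu^4+\tfrac12(c'-\theta)u^2 .
\]
Choosing $c>0$ large and then $c'$ suitably, we obtain \eqref{e:pitch}.

On any bounded time interval, $\hxi$ is almost surely bounded. Negative constants close enough to $0$ are therefore supersolutions of \eqref{e:micro}, and large negative constants are subsolutions. So the solution starting from $-\eps$ is classical, global and negative, whatever the value of $\theta$. We have $u_\eps(0)\to0$, and any limit of $u_\eps(t)$ is a nonpositive distribution. But a member of the $\Phi^4_3$ family started from $0$ is nonzero and has a symmetric law, so it is not almost surely nonpositive.
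\end{proof}

\subsection{Weak noise regime}

\begin{proof}[Proof of Theorem~\ref{t:noise}]
The function $\eps^{-1/2}u$ solves \eqref{e:F} with
\[
F^{(\eps)}(x)=\eps^{-3/2}V'(\eps^{1/2}x)-\eps^{-1}\theta x .
\]
The first term is bounded by a fixed polynomial and converges pointwise to $a_3x^3$. Hence $\ha_3\to a_3$, and $\ha_1=3a_3C_0+o(1)-\theta/\eps$ with an error term independent of $\theta$. By symmetry $\ha_0=\ha_2=A=0$. Also, $\dot A$ is bounded and does not depend on $\theta$. So the equation $\lambda_1^{(\eps)}=\lambda$ has a unique solution $\theta$, and it equals $(3a_3C_0+o(1))\eps$. Theorem~\ref{t:general} now applies, with limit $(0,\lambda,0,a_3)$.
\end{proof}

\begin{thebibliography}{AOT14}
\small
\bibitem[AOT14]{AOT14} A.~Azouani, E.~Olson and E.~S.~Titi. Continuous data assimilation using general interpolant observables. \emph{J. Nonlinear Sci.} 24 (2014).
\bibitem[BT08]{BT08} B.~Bercu and A.~Touati. Exponential inequalities for self-normalized martingales with applications. \emph{Ann. Appl. Probab.} 18 (2008).
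\bibitem[CG16]{CG16} R.~Catellier and M.~Gubinelli. Averaging along irregular curves and regularisation of ODEs. \emph{Stochastic Process. Appl.} 126 (2016).
\bibitem[Duc21]{Duc} P.~Duch. Flow equation approach to singular stochastic PDEs. arXiv:2109.11380.
\bibitem[EX22]{EX22} D.~Erhard and W.~Xu. Weak universality of dynamical $\Phi^4_3$: polynomial potential and general smoothing mechanism. \emph{Electron. J. Probab.} 27 (2022).
\bibitem[FG19]{FG19} M.~Furlan and M.~Gubinelli. Weak universality for a class of 3d stochastic reaction-diffusion models. \emph{Probab. Theory Related Fields} 173 (2019).
\bibitem[FGP10]{FGP10} F.~Flandoli, M.~Gubinelli and E.~Priola. Well-posedness of the transport equation by stochastic perturbation. \emph{Invent. Math.} 180 (2010).
\bibitem[GP16]{GP16} M.~Gubinelli and N.~Perkowski. The Hairer--Quastel universality result at stationarity. \emph{RIMS K\^oky\^uroku Bessatsu} B59 (2016).
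\bibitem[GT26]{GT26} S.~Gabriel and M.~Tempelmayr. Weak universality for stochastic reaction-diffusion models with long-range correlated noise. arXiv:2605.28677.
\bibitem[Hai14]{Hai14} M.~Hairer. A theory of regularity structures. \emph{Invent. Math.} 198 (2014).
\bibitem[HQ18]{HQ18} M.~Hairer and J.~Quastel. A class of growth models rescaling to KPZ. \emph{Forum Math. Pi} 6 (2018).
\bibitem[HX18]{HX18} M.~Hairer and W.~Xu. Large-scale behavior of three-dimensional continuous phase coexistence models. \emph{Comm. Pure Appl. Math.} 71 (2018). arXiv:1601.05138.
\bibitem[HX19]{HX19} M.~Hairer and W.~Xu. Large-scale limit of interface fluctuation models. \emph{Ann. Probab.} 47 (2019).
\bibitem[Kup16]{Kup16} A.~Kupiainen. Renormalization group and stochastic PDEs. \emph{Ann. Henri Poincar\'e} 17 (2016).
\bibitem[KZ22]{KZ} F.~Kong and W.~Zhao. A frequency-independent bound on trigonometric polynomials of Gaussians and applications. arXiv:2208.05200.
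\bibitem[MW17]{MW17} J.-C.~Mourrat and H.~Weber. The dynamic $\Phi^4_3$ model comes down from infinity. \emph{Comm. Math. Phys.} 356 (2017).
\bibitem[Pis86]{Pis86} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer (1986).
\bibitem[SX18]{SX18} H.~Shen and W.~Xu. Weak universality of dynamical $\Phi^4_3$: non-Gaussian noise. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 6 (2018).
\bibitem[Xu18]{Xu18} W.~Xu. Sharp convergence of nonlinear functionals of a class of Gaussian random fields. arXiv:1810.03850.
\bibitem[Yan23]{Yan23} K.~Yang. Hairer--Quastel universality in non-stationarity via energy solution theory. \emph{Electron. J. Probab.} 28 (2023).
\bibitem[Zvo74]{Zvo74} A.~K.~Zvonkin. A transformation of the phase space of a diffusion process that removes the drift. \emph{Mat. Sb.} 93 (1974).
\bibitem[ZZ23]{ZZ23} R.~Zhu and X.~Zhu. Weak universality of the dynamical $\Phi^4_3$ model on the whole space. \emph{Potential Anal.} 58 (2023).
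\end{thebibliography}

\end{document}
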